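\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hh}{\widehat{H}}

\begin{document}

\title[Lower bounds for centrally symmetric spheres]{Lower bounds for all $g$-numbers\\ of centrally symmetric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley proved that centrally symmetric simplicial $d$-polytopes satisfy $g_k\geq \binom dk-\binom d{k-1}$ for $k\leq \frac d2$. It is not known whether this holds for centrally symmetric $(d-1)$-spheres. We prove it in every degree up to a factor that depends only on $k$. In particular, the middle $g$-number of such a sphere is exponential in $d$. We also prove the exact inequalities, in every degree, for spheres that contain no symmetric cross-polytope of dimension larger than $\log_2(d+1)$. The proofs combine Tate cohomology with a Lefschetz property for symmetric systems of parameters in characteristic two. The general case remains open.
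\end{abstract}

\maketitle

\section{Introduction}

A central symmetry forces a simplicial polytope to have many faces, and a theorem of Stanley makes this precise. The $g$-theorem has by now been extended from polytopes to spheres, but Stanley's theorem has not. This paper is about that gap.

We begin with the definitions. Let $\Delta$ be a simplicial complex of dimension $d-1$ with $f_i$ faces of dimension $i$. Its \emph{$h$-numbers} are given by
$$\sum_{i=0}^d h_i(\Delta)t^i=\sum_{i=0}^d f_{i-1}t^i(1-t)^{d-i},$$
and its \emph{$g$-numbers} are $g_k(\Delta)=h_k(\Delta)-h_{k-1}(\Delta)$. We call $\Delta$ a \emph{homology sphere} if the link of every face $F$, including $F=\emptyset$, has the $\FF_2$-homology of a $(d-1-\#F)$-sphere. Every triangulated sphere is a homology sphere. We call $\Delta$ \emph{centrally symmetric}, or \emph{cs}, if it is equipped with a simplicial involution $v\mapsto -v$ such that $v\neq -v$ and $\{v,-v\}\notin\Delta$ for all vertices $v$.

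\begin{theorem}[Stanley \cite{St1}]
\label{stanley}
If $\Delta$ is the boundary complex of a centrally symmetric simplicial $d$-polytope, then
\begin{equation}
\label{eq:stanley}
g_k(\Delta)\geq \binom dk-\binom d{k-1}\qquad\text{for } 1\leq k\leq \frac d2 .
\end{equation}
\end{theorem}

Equality holds for the cross-polytope. We refer to \cite{No} for a survey and to \cite{KNNZ,NZ} for results on the equality case.

\begin{problem}
\label{problem}
Does \eqref{eq:stanley} hold for all cs homology $(d-1)$-spheres?
\end{problem}

The case $k=1$ is easy. The case $k=2$ was conjectured by Klee, Nevo, Novik and Zheng \cite{KNNZ}, and proved by Cruickshank, Jackson and Tanigawa \cite{CJT} for all pseudomanifolds. For $k\geq 3$, the $g$-theorem for spheres \cite{Ad,APP1,PP} gives $g_k\geq 0$. It does not give more, because it uses generic linear forms, while Stanley's argument needs forms that respect the symmetry. We have found no bound in the literature for $k\geq3$ that applies to all cs spheres and grows with $d$.

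We do not solve Problem \ref{problem} in full. Our first result shows that \eqref{eq:stanley} holds up to a factor depending only on $k$.

\begin{theorem}
\label{thm:all}
Every cs homology $(d-1)$-sphere $\Delta$ satisfies
$$g_k(\Delta)\geq \frac{1}{2^{k+1}\sqrt k}\binom{d+1}{k}\qquad\text{for } 1\leq k\leq \frac d2 .$$
If $d=2k$, then $g_k(\Delta)\geq \binom{k}{\lfloor k/2\rfloor}$.
\end{theorem}

For $d=2k$, the right-hand side of \eqref{eq:stanley} is the $k$th Catalan number. Theorem \ref{thm:all} gives its square root, up to a polynomial factor.

To state the exact results, let $s(\Delta)$ be the largest integer $s$ for which $\Delta$ contains a \emph{symmetric $s$-dimensional cross-polytope}. This means that there are vertices $v_1,\dots,v_s$, from distinct antipodal pairs, such that $\{\pm v_1,\dots,\pm v_s\}$ is a face for each of the $2^s$ choices of signs.

\begin{theorem}
\label{thm:exact}
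Let $\Delta$ be a cs homology $(d-1)$-sphere.
\begin{itemize}
\item[(i)] If $s(\Delta)\leq \log_2(d+1)$, then \eqref{eq:stanley} holds for all $1\leq k\leq \frac d2$.
\item[(ii)] If $1\leq k\leq \frac d2$ and $s(\Delta)\leq d+1-2k$, then $g_k(\Delta)\geq\binom{d+1}k$.
\end{itemize}
\end{theorem}

By (ii), a sphere that violates \eqref{eq:stanley} in degree $k$, or attains it, contains a symmetric cross-polytope of dimension $d+2-2k$. When $s(\Delta)=1$, the quotient of $\Delta$ by the involution is a simplicial complex, and the bound in (ii) can also be obtained from the generalized lower bound theorem for manifolds; see \cite{NS,APP1}.

Both theorems follow from a single family of inequalities. For $0\leq a\leq \frac d2$, define numbers $c_k(d,a)$ by
$$\sum_k c_k(d,a)\,t^k=(1+t^2)^a(1+t)^{d+1-2a}.$$

\begin{theorem}
\label{thm:main}
Let $\Delta$ be a cs homology $(d-1)$-sphere, let $1\leq k\leq \frac d2$, and let $0\leq a\leq k$. If $a=k$, or if $s(\Delta)\leq d+1-2k+a$, then
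$$g_k(\Delta)\geq c_k(d,a).$$
\end{theorem}

To prove this, we work in characteristic two and divide the Stanley--Reisner ring by $d+1$ linear forms. The involution exchanges $2a$ of them in pairs and fixes the others. We show that these forms have a Lefschetz property (Theorem \ref{thm:lef}), using the method of Papadakis and Petrotou \cite{PP} in the form of the Parseval--Rayleigh identity \cite{APP2,KLS}. Tate cohomology then takes the place of the characters in Stanley's proof.

Section \ref{sec:rings} collects the algebraic tools, which apply to arbitrary linear forms. In Section \ref{sec:proofs} we choose the forms and prove Theorems \ref{thm:main}, \ref{thm:all} and \ref{thm:exact}, in this order.

\section{Stanley--Reisner rings of centrally symmetric spheres}
\label{sec:rings}

Throughout, $\Delta$ is a cs homology $(d-1)$-sphere with vertex set $W$, and $\KK$ is a field of characteristic two. Write $x_F=\prod_{v\in F}x_v$, and let
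$$R=\KK[\Delta]=\KK[x_v: v\in W]/(x_F: F\notin\Delta)$$
be the Stanley--Reisner ring. The monomials whose support is a face form a basis of $R$. Let $\sigma$ be the $\KK$-algebra involution of $R$ with $\sigma(x_v)=x_{-v}$.

We use the following standard facts; see \cite[Chapters II and III]{St2}. Linear forms $\theta_1,\dots,\theta_d$ are a \emph{linear system of parameters} (l.s.o.p.) of $R$ if and only if, for every facet $F$, the determinant $D_F$ of the coefficients of the variables $x_v$, $v\in F$, in these forms is nonzero. In this case they are a regular sequence, and the algebra
$$A=R/(\theta_1,\dots,\theta_d)$$
is spanned by the squarefree monomials and has $\dim A_i=h_i(\Delta)$. Moreover $\dim A_d=1$, and the multiplication $A_i\times A_{d-i}\to A_d$ is a perfect pairing.

Given an l.s.o.p., fix a facet $F_0$ with $x_{F_0}\neq 0$ in $A$. Let $\vol:R_d\to\KK$ be the linear functional that factors through $A_d$ and satisfies $\vol(x_{F_0})=1/D_{F_0}$.

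For a linear functional $\lambda:R_m\to\KK$, define a linear functional $\lambda^{(2)}:R_{2m}\to\KK$ on monomials by
$$\lambda^{(2)}(\nu)=\begin{cases}\lambda(\mu)^2&\text{if $\nu=\mu^2$ for a monomial $\mu$,}\\ 0&\text{if $\nu$ is not a square.}\end{cases}$$
This is well defined, since $\mu$ and $\mu^2$ have the same support. For $f\in R_j$, let $\lambda_f$ be the functional $p\mapsto\lambda(fp)$ on $R_{m-j}$. Then
\begin{equation}
\label{eq:square}
\lambda^{(2)}(f^2p)=(\lambda_f)^{(2)}(p)\qquad\text{for all } p\in R_{2m-2j}.
\end{equation}
Indeed, write $f=\sum c_\mu\mu$, so that $f^2=\sum c_\mu^2\mu^2$, and let $p$ be a monomial. If $p$ is not a square, both sides are zero. If $p=\rho^2$, both sides equal $\sum c_\mu^2\lambda(\mu\rho)^2$. In particular $\lambda^{(2)}(f^2)=\lambda(f)^2$ for $f\in R_m$.

The next lemma is the Parseval--Rayleigh identity \cite{APP2,KLS}; see also the account in \cite{Ka}. We need it for non-generic forms, so we include the short proof.

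\begin{lemma}
\label{lem:parseval}
For every l.s.o.p.\ $\theta_1,\dots,\theta_d$ and every $p\in R_d$,
$$\vol^{(2)}(\theta_1\cdots\theta_d\,p)=\vol(p).$$
\end{lemma}

\begin{proof}
If $p$ is a multiple of $\theta_i$, then $\theta_1\cdots\theta_d\,p$ is a multiple of $\theta_i^2$. As $\vol_{\theta_i}=0$, the left-hand side vanishes by \eqref{eq:square}. Hence both sides are functionals on the one-dimensional space $A_d$, and it suffices to compare them at $p=x_{F_0}$.

Since $F_0$ is a facet, $\theta_1\cdots\theta_d\,x_{F_0}$ is a combination of monomials $\nu x_{F_0}$, where $\nu$ has degree $d$ and involves only the variables of $F_0$. Such a monomial is a square only if all $d$ exponents of $\nu$ are odd, that is, if $\nu=x_{F_0}$. Its coefficient is a permanent, which equals $D_{F_0}$ in characteristic two. So the left-hand side is $D_{F_0}\vol(x_{F_0})^2=\vol(x_{F_0})$.
\end{proof}

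\begin{lemma}
\label{lem:vanish}
Let $\theta_1,\dots,\theta_{d+1}$ be linear forms whose first $d$ members are an l.s.o.p., and let $\frac d2<m\leq d$. If $\lambda:R_m\to\KK$ vanishes on $(\theta_1,\dots,\theta_{d+1})_m$, then
$$\lambda^{(2)}(\theta_1\cdots\theta_{d+1}\,f)=0\qquad\text{for all } f\in R_{2m-d-1}.$$
\end{lemma}

\begin{proof}
The pairing on $A$ is perfect, so $\lambda=\vol_u$ for some $u\in R_{d-m}$. Since $\lambda$ vanishes on the multiples of $\theta_{d+1}$, we have $\theta_{d+1}u=0$ in $A$. By \eqref{eq:square} and Lemma \ref{lem:parseval},
\[
\lambda^{(2)}(\theta_1\cdots\theta_{d+1}f)=\vol^{(2)}(\theta_1\cdots\theta_d\cdot\theta_{d+1}u^2f)=\vol(\theta_{d+1}u^2f)=0.\qedhere
\]
\end{proof}

We now bring in the symmetry. Let $M$ be a finite-dimensional $\KK$-vector space with a linear involution $\sigma$. Then $(1+\sigma)^2=0$, and the \emph{Tate cohomology} of $M$ is
$$\Hh(M)=\ker(1+\sigma)/\im(1+\sigma).$$
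It has two elementary properties. First, if $\sigma$ permutes a basis of $M$, then $\dim\Hh(M)$ is the number of fixed basis elements. Second, an equivariant exact sequence $0\to M'\to M\to M''\to0$ induces a long exact sequence in $\Hh$. In particular, $\Hh(M')\cong\Hh(M'')$ if $\Hh(M)=0$.

\begin{proposition}
\label{prop:tate}
Let $\theta_1,\dots,\theta_{d+1}$ be linear forms whose first $d$ members are an l.s.o.p. Suppose that $\sigma\theta_i=\theta_{\pi(i)}$ for all $i$, where the permutation $\pi$ is a product of $a$ disjoint transpositions and $a\leq \frac d2$. Put $B=R/(\theta_1,\dots,\theta_{d+1})$. If $1\leq k\leq\frac d2$ and $B_{d+1-k}=0$, then $g_k(\Delta)\geq c_k(d,a)$.
\end{proposition}

\begin{proof}
By assumption, $\theta_{d+1}:A_{d-k}\to A_{d+1-k}$ is surjective. By duality, $\theta_{d+1}:A_{k-1}\to A_k$ is injective. Hence $\dim B_k=g_k(\Delta)$.

Let $V$ have basis $e_1,\dots,e_{d+1}$, with $\sigma e_i=e_{\pi(i)}$. The involution $\sigma$ acts diagonally on the Koszul complex $\bigwedge V\otimes R$ of $\theta_1,\dots,\theta_{d+1}$ and commutes with its differential. Since $\theta_1,\dots,\theta_d$ is a regular sequence, the homology of this complex is that of the two-term complex $\theta_{d+1}:A(-1)\to A$. So in degree $k$ we obtain an equivariant exact sequence
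$$0\to\textstyle\bigwedge^kV\to\bigwedge^{k-1}V\otimes R_1\to\cdots\to V\otimes R_{k-1}\to R_k\to B_k\to0 .$$

As signs play no role in characteristic two, $\sigma$ permutes the standard basis of $\bigwedge^iV\otimes R_j$. For $j\geq1$ it fixes no basis element, because no nonempty face of $\Delta$ is invariant. Thus all terms except the first and the last have zero Tate cohomology. Breaking the sequence into short exact sequences gives $\Hh(B_k)\cong\Hh(\bigwedge^kV)$. The dimension of the latter space is the number of $\pi$-invariant $k$-subsets of $\{1,\dots,d+1\}$, which is $c_k(d,a)$. Therefore $g_k(\Delta)=\dim B_k\geq\dim\Hh(B_k)=c_k(d,a)$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

Fix integers $k$ and $a$ with $1\leq k\leq\frac d2$ and $0\leq a\leq k$, and set
$$m=d+1-k,\qquad r=d+1-2k,\qquad b=d+1-2a .$$
Note that
\begin{equation}
\label{eq:count}
r\geq1,\qquad m=r+k,\qquad 2m=r+b+2a .
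\end{equation}
Choose a set $W^+\subset W$ containing one vertex from each antipodal pair, and write $X_v=x_v+x_{-v}$. Let $\KK$ be the field of rational functions over $\FF_2$ in indeterminates $y_{i,v}$ ($1\leq i\leq a$, $v\in W$) and $z_{j,v}$ ($1\leq j\leq b$, $v\in W^+$). Let $\theta_1,\dots,\theta_{d+1}$ be the forms
$$\eta_i=\sum_{v\in W}y_{i,v}x_v,\qquad \sigma\eta_i=\sum_{v\in W}y_{i,v}x_{-v},\qquad \xi_j=\sum_{v\in W^+}z_{j,v}X_v ,$$
in any order, and put $B=R/(\theta_1,\dots,\theta_{d+1})$. A facet contains no antipodal pair, so the coefficients of its variables in these forms are distinct indeterminates. Hence any $d$ of the forms are an l.s.o.p.

The key step is the following Lefschetz property.

\begin{theorem}
\label{thm:lef}
If $a=k$, or if $s(\Delta)\leq r+a$, then $B_m=0$.
\end{theorem}

For the proof, let $\lambda:R_m\to\KK$ be a functional that vanishes on $(\theta_1,\dots,\theta_{d+1})_m$. We must show that $\lambda=0$. Let $\FF_2[\Delta]\subset R$ be the subring of elements with coefficients in $\FF_2$, and put
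$$\mathcal N=\{p+\sigma p: p\in\FF_2[\Delta]_2\}.$$
This space is spanned over $\FF_2$ by the elements $x_vx_w+x_{-v}x_{-w}$. It contains $X_vX_w=x_vX_w+\sigma(x_vX_w)$ for all $v$ and $w$.

\begin{lemma}
\label{lem:products}
For all $f\in\FF_2[\Delta]_r$, all vertices $u_1,\dots,u_b$ and all $q_1,\dots,q_a\in\mathcal N$,
$$\lambda^{(2)}(f\cdot X_{u_1}\cdots X_{u_b}\cdot q_1\cdots q_a)=0 .$$
\end{lemma}

\begin{proof}
Since $x_vx_{-v}=0$, we have
$$\eta_i\cdot\sigma\eta_i=\sum_{\{v,w\},\ v\neq w}y_{i,v}y_{i,w}\,(x_vx_{-w}+x_{-v}x_w).$$
The quadrics in this sum span $\mathcal N$. Expanding the product of all the forms, we get
$$\theta_1\cdots\theta_{d+1}\,f=\sum_\tau\tau\,G_\tau ,$$
where $\tau$ runs over distinct squarefree monomials in the indeterminates $y_{i,v}$ and $z_{j,v}$. The elements $G_\tau\in\FF_2[\Delta]_{2m}$ are the products in the statement in which each $q_i$ is one of these spanning quadrics.

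As $r=2m-d-1$, Lemma \ref{lem:vanish} gives $\sum_\tau\tau\,\lambda^{(2)}(G_\tau)=0$. Each $\lambda^{(2)}(G_\tau)$ is a sum of squares, so it lies in the subfield $\KK^2$ of squares of $\KK$. Distinct squarefree monomials in the indeterminates are linearly independent over $\KK^2$. Hence $\lambda^{(2)}(G_\tau)=0$ for every $\tau$, and the claim follows by multilinearity.
\end{proof}

Next we group the monomials of $R_m$ that differ only in their signs. Fix a set $T\subset W^+$ and positive integers $\delta_v$, $v\in T$, with sum $m$. For a sign vector $\varepsilon\in\{+,-\}^T$, put
$$\mu_\varepsilon=\prod_{v\in T}x_{\varepsilon_vv}^{\delta_v}.$$
This is zero unless $\{\varepsilon_vv:v\in T\}$ is a face. Every nonzero monomial of $R_m$ has this form for some $T$, $\delta$ and $\varepsilon$. For $S\subseteq T$ and $\alpha\in\{+,-\}^S$, put
$$p_{S,\alpha}=\sum_{\varepsilon\,:\ \varepsilon|_S=\alpha}\mu_\varepsilon .$$

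\begin{lemma}
\label{lem:subcube}
If $\#S\leq r+a$, then $\lambda(p_{S,\alpha})=0$ for every $\alpha$.
\end{lemma}

\begin{proof}
Since $\lambda(p_{S,\alpha})^2=\lambda^{(2)}(p_{S,\alpha}^2)$, it suffices to write $p_{S,\alpha}^2$ as a product of the kind in Lemma \ref{lem:products}.

Let $S=\{v_1,\dots,v_n\}$, put $w_i=\alpha_{v_i}v_i$, and let $e=\min\{n,r\}$. Then $n-e\leq a$, and $e\geq1$ unless $S$ is empty. Consider
$$P=x_{w_1}\cdots x_{w_e}\prod_{i=e+1}^{n}\big(x_{w_{i-1}}x_{w_i}+x_{-w_{i-1}}x_{-w_i}\big).$$
For $v\in T$, let $\gamma_v$ be the number of factors of $P$ that involve $x_v$ or $x_{-v}$. Then $\gamma_v\leq2\leq2\delta_v$, so we can form
$$G=P\prod_{v\in T}X_v^{2\delta_v-\gamma_v}.$$

We claim that $G=p_{S,\alpha}^2$. Expand $G$ by choosing one term from each factor. Because $x_vx_{-v}=0$, a nonzero product uses only one of $x_v,x_{-v}$ for each $v\in T$, so it equals $\mu_\varepsilon^2$ for some $\varepsilon$. For a given $\varepsilon$ there is at most one such choice of terms. There is one exactly when $\varepsilon$ agrees with $\alpha$ at $v_1,\dots,v_e$ and, for each $i>e$, agrees with $\alpha$ at both or neither of $v_{i-1}$ and $v_i$. By induction on $i$, this says that $\varepsilon|_S=\alpha$. So $G=\sum_{\varepsilon|_S=\alpha}\mu_\varepsilon^2=p_{S,\alpha}^2$.

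By \eqref{eq:count}, the number of factors $X_v$ in $G$ is
$$2m-e-2(n-e)=(r-e)+b+2\big(a-(n-e)\big).$$
Combine $r-e$ of them with $x_{w_1}\cdots x_{w_e}$ to form $f$, keep $b$ of them as $X_{u_1},\dots,X_{u_b}$, and multiply the others in pairs. These pairs, together with the $n-e$ quadratic factors of $P$, give $a$ elements of $\mathcal N$. Thus Lemma \ref{lem:products} applies to $G$.
\end{proof}

The last step is the argument by which Frankl and Pach \cite{FP} proved the Sauer--Shelah lemma.

\begin{proof}[Proof of Theorem \ref{thm:lef}]
Suppose that $\lambda\neq0$. Choose $T$ and $\delta$ such that $\lambda(\mu_\varepsilon)\neq0$ for some $\varepsilon$. Among the subsets $S\subseteq T$ with $\lambda(p_{S,\alpha})\neq0$ for some $\alpha$, choose a minimal one. This is possible because $T$ is such a subset. By Lemma \ref{lem:subcube}, $\#S>r+a$.

If $\alpha$ and $\alpha'$ differ only at $v\in S$, and $\beta$ is their common restriction to $S\setminus\{v\}$, then
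$$\lambda(p_{S,\alpha})+\lambda(p_{S,\alpha'})=\lambda(p_{S\setminus\{v\},\beta})=0$$
by minimality. Hence the $2^{\#S}$ values $\lambda(p_{S,\alpha})$ are all equal, and so they are all nonzero. In particular every $p_{S,\alpha}$ is nonzero, and therefore $\{\alpha_vv:v\in S\}$ is a face for every $\alpha$. This gives $s(\Delta)\geq\#S>r+a$. Also $r+a<\#S\leq m=r+k$, so $a<k$. Together, these contradict the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The involution $\sigma$ exchanges $\eta_i$ with $\sigma\eta_i$ and fixes each $\xi_j$. By Theorem \ref{thm:lef}, $B_{d+1-k}=0$. Now apply Proposition \ref{prop:tate}.
\end{proof}

It remains to estimate the numbers $c_k(d,a)$.

\begin{lemma}
\label{lem:estimate}
For $0\leq a\leq k\leq\frac d2$,
$$c_k(d,a)\geq\frac1{2^a}\binom{d+1}k\prod_{i=0}^{a-1}\Big(1-\frac1{d-2i}\Big).$$
\end{lemma}

\begin{proof}
Fix $a$ disjoint pairs in a set of size $d+1$. The quotient $c_k(d,a)/\binom{d+1}k$ is the probability that a uniformly random $k$-subset splits none of these pairs. Condition on the intersection of the subset with the first $i$ pairs. What is left is a uniformly random subset, of some fixed size $j$, of the other $n=d+1-2i$ points. It splits the next pair with probability
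$$\frac{2j(n-j)}{n(n-1)}\leq\frac n{2(n-1)}.$$
So it does not split that pair with probability at least $\frac12\big(1-\frac1{n-1}\big)$. Multiplying over $i=0,\dots,a-1$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Theorem \ref{thm:main} with $a=k$ gives $g_k(\Delta)\geq c_k(d,k)$. Since $d-2i\geq2(k-i)$, the product in Lemma \ref{lem:estimate} is at least $\prod_{j=1}^k(1-\frac1{2j})$. This is at least $\frac1{2\sqrt k}$, because $(1-\frac1{2j})^2\geq\frac{j-1}j$ for $j\geq2$. This proves the first inequality. If $d=2k$, then $c_k(d,k)$ is the coefficient of $t^k$ in $(1+t^2)^k(1+t)$, which is $\binom k{\lfloor k/2\rfloor}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Part (ii) is the case $a=0$ of Theorem \ref{thm:main}. For (i), write $s=s(\Delta)$ and $r=d+1-2k$, and note that
$$\binom dk-\binom d{k-1}=\frac r{d+1}\binom{d+1}k .$$
If $s\leq r$, we are done by (ii). Otherwise put $a=s-r\geq1$. Then
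$$d+1\geq2^s\geq2^{a+1}\geq4a .$$
Also $2k=d+1-r>d+1-s\geq\frac{d+1}2$, so $a\leq k$ and Theorem \ref{thm:main} applies. The product in Lemma \ref{lem:estimate} is at least $1-\frac a{d+2-2a}\geq\frac12$. Hence
$$g_k(\Delta)\geq\frac1{2^{a+1}}\binom{d+1}k=\frac{2^{r-1}}{2^s}\binom{d+1}k\geq\frac r{d+1}\binom{d+1}k ,$$
where we used $2^{r-1}\geq r$ and $2^s\leq d+1$.
\end{proof}

\begin{remark}
The bound in Theorem \ref{thm:exact}(ii) is attained when $d$ is even and $k\leq\frac{d+2}4$. Let $\Delta$ have the vertices $\pm1,\dots,\pm(d+1)$. Let its faces be the sets with no antipodal pair, at most $\frac d2$ positive elements and at most $\frac d2$ negative elements. This is a cs Bier sphere of dimension $d-1$ with $s(\Delta)=\frac d2$. By the formula for the $g$-numbers of Bier spheres \cite{BPSZ}, it has $g_k(\Delta)=\binom{d+1}k$ for all $k\leq\frac d2$.
\end{remark}

\begin{remark}
The hypothesis of Theorem \ref{thm:lef} cannot be dropped. If $\Delta$ is the boundary of the $d$-dimensional cross-polytope and $a=0$, then $B\cong\KK[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$, which is nonzero in every degree up to $d$. So a full answer to Problem \ref{problem} by this method would have to control the kernel of $\theta_{d+1}$ for spheres that contain large symmetric cross-polytopes.
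\end{remark}

\end{document}
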